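\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}

\title{Heavy Parity Checks and Optimal Proximity Gaps for Random Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A code has a proximity gap for degree-$\ell$ curves if every such curve either stays close to the code or has only a few close points. For random linear codes, random Reed--Solomon codes and Gallager's LDPC codes of rate $R$, at radius $1-R-2\eta$, Goyal, Guruswami, Sun and Wootters bound the number of close points by $O(\frac\ell\eta\min\{\frac1\gamma,n\}+\frac{\ell^2}{\eta^3})$. Here $n$ is the block length and $\gamma$ is the permitted loss in the radius. Their fields have size exponential in $\ell$.

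We lower the second term to $O(\ell/\eta^2)$, for these ensembles and for subspace design codes, and we show that the resulting bound is optimal up to an absolute constant. For random linear and LDPC codes, fields of size $(\ell/\eta)^{O(1/\eta)}$ suffice. If the second term is relaxed to $O_\eta(\ell)$, these two ensembles need no hypothesis on the field at all. A counterexample shows that the optimal error does need a field hypothesis that depends on $\ell$.

The main tool is a class of spaces of parity checks on the curve parameter which is closed under coordinate-wise multiplication.
\end{abstract}

\section{Introduction}

Many interactive oracle proofs and SNARKs test several words $u_0,\dots,u_\ell\in\Sigma^n$ for closeness to a code $C$ by testing one random point of the curve $u(x)=\sum_j u_jx^j$. Such a test is sound when $C$ has a proximity gap. Below, $\F=\F_q$, the alphabet $\Sigma$ is an $\F$-vector space, $C\subset\Sigma^n$ is an $\F$-subspace, and $\Delta$ is relative Hamming distance.

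\begin{definition}[Proximity Gaps]
$C$ has an $(\ell,\delta,\eps,\gamma)$ \emph{proximity gap} if the following holds for every curve $u$ of degree at most $\ell$ and every $\delta'\le\delta$. If $\Delta(u(\alpha),C)\le\delta'$ for more than $\eps q$ values $\alpha\in\F$, then $\Delta(u(\alpha),C)\le\delta'/(1-\gamma)$ for all $\alpha\in\F$.
\end{definition}

We are interested in radii near capacity. For a code of rate $R$, write
\begin{equation}\label{eq:params}
\delta=1-R-2\eta>0,\qquad L=\frac{1-R}{\eta},\qquad M=\min\Bigl\{\frac1\gamma,\,(1-R)n\Bigr\}.
\end{equation}
Goyal and Guruswami \cite{GG25} proved proximity gaps at radius $\delta$ for subspace design codes, such as folded Reed--Solomon codes. Goyal, Guruswami, Sun and Wootters \cite{GGSWa} transferred that bound to random linear codes (RLC), random Reed--Solomon codes (RRS) and Gallager's LDPC codes. Up to rounding, and a factor of two for LDPC codes, their condition is
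\begin{equation}\label{eq:old}
\eps q\ \ge\ \ell L\min\Bigl\{\frac1\gamma,\,n\Bigr\}+a,\qquad a=O\Bigl(\frac{\ell^2}{\eta^3}\Bigr).
\end{equation}
The same authors later reduced the field size while keeping this value of $a$ \cite{GGSWb}.

Two questions remain. First, what is the true error? At slack $\gamma\approx\eta$, the term $a$ exceeds the main term by a factor of about $\ell/\eta$, and improving this trade-off is the first open problem of \cite{GGSWa}. Second, must the field be exponentially large in $\ell$? Over a field of size $\mathrm{poly}(n)$, the results above reach only degree $\ell=O(\log n)$.

\subsection{Our Contributions}

Our first result determines the error.

\begin{theorem}[Informal; see Theorems \ref{thm:sdc}, \ref{thm:rlc} and \ref{thm:rrs}]\label{thm:main}
Let $\ell\ge1$, and let $C$ be one of the following codes of rate $R$:
\begin{itemize}
\item a near-optimal subspace design code;
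\item a random linear code with $q\ge(\ell/\eta)^{\Omega(1/\eta)}$ and $n\ge\Omega(\ell/\eta^3)$;
\item a random LDPC code with $q\ge(\ell/\eta)^{\Omega(1/\eta)}$ and large enough check weight and length;
\item a random Reed--Solomon code with $q\ge n\cdot(1/\eta)^{\Omega(\ell/\eta^2)}$ and $n\ge\Omega(\ell^2/\eta^4)$.
\end{itemize}
Then, with high probability, $C$ has an $(\ell,\delta,\eps,\gamma)$ proximity gap for every $\gamma\in[0,1)$, provided that
\begin{equation}\label{eq:new}
\eps q\ \ge\ \ell LM+5\ell L^2 .
\end{equation}
\end{theorem}

Our second result removes the hypothesis on the field.

\begin{theorem}[Informal; see Theorem \ref{thm:any}]\label{thm:main-any}
There is $K=(1/\eta)^{O(1/\eta)}$ with the following property. Over \emph{every} finite field and for every $\ell\le n/K$, a random linear code has, with high probability, an $(\ell,\delta,\eps,\gamma)$ proximity gap whenever $\eps q\ge\ell LM+K\ell$. The same bound holds for random LDPC codes of large enough check weight and length.
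\end{theorem}

Both theorems also give correlated agreement, mutual correlated agreement and curve-decodability. Table \ref{tab} compares them with earlier work. At slack $\gamma\approx\eta$ the error improves by a factor of order $\ell/\eta$, which is new even for lines. At slack $\gamma=0$ and large $n$ the additive term is of lower order, and the main gain is in the hypotheses.

\begin{table}[h]\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}\hline
 & additive term $a$ & $\log q$ for RLC & $\log(q/n)$ for RRS\\\hline
\cite{GGSWa} & $\ell^2/\eta^3$ & $\ell^2/\eta^4$ & $\ell^4/\eta^7$\\
\cite{YZ26} & $(1/\eta)^{O(\ell/\eta)}$ & $\ell\log(1/\eta)/\eta$ & $\ell^2/\eta^3$\\
\cite{GGSWb} & $\ell^2/\eta^3$ & $(\ell+\log(1/\eta))/\eta$ & $\ell/\eta^2+\ell\log(\ell+1)/\eta$\\\hline
Theorem \ref{thm:main} & $\ell/\eta^2$ & $\log(\ell/\eta)/\eta$ & $\ell\log(1/\eta)/\eta^2$\\
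Theorem \ref{thm:main-any} & $\ell\,(1/\eta)^{O(1/\eta)}$ & no condition & ---\\\hline
\end{tabular}
\caption{Parameters up to constant factors. The row for \cite{YZ26} is as tabulated in \cite{GGSWb}.}\label{tab}
\end{table}

Section \ref{sec:lower} contains three lower bounds.
\begin{enumerate}
\item For $\gamma\le1/(2L)$, the right side of \eqref{eq:new} is at most $4\ell LM$. When $L\ge8$, $\ell\mid q-1$ and $q\ge2\ell LM$, the codes of Theorem \ref{thm:main} require $\eps q>\ell LM/200$. So \eqref{eq:new} is optimal in all of its parameters, up to an absolute constant.
\item For $\ell\ge L$, curve-decoding can require $\Omega(\ell L^2)$ close points merely to find $\ell+2$ nearby codewords on a common curve.
\item For fixed small $\eta$, the bound \eqref{eq:new} is false for random linear codes over arbitrarily large fields, with $q=\Theta(\ell L^3)$. So the error of Theorem \ref{thm:main} cannot hold in the generality of Theorem \ref{thm:main-any}.
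\end{enumerate}

\subsection{Techniques: Multiplying Heavy Parity Checks}

Suppose that $u(\alpha)$ is close to a codeword $f(\alpha)$ for each $\alpha$ in a set $A$. As in \cite{GG25}, the goal is to find about $\ell/\eta$ of these codewords on one degree-$\ell$ curve. The argument of \cite{GG25} bounds the dimension of their span by $O(\ell/\eta)$ and then prunes it. Pruning keeps only an $\eta^2/\ell$ fraction of $A$, which is the source of the term $\ell^2/\eta^3$. We keep an $\Omega(\eta)$ fraction.

\medskip\noindent\textbf{Heavy spaces.}
Let $S_i$ be the set of $\alpha$ for which $u(\alpha)$ and $f(\alpha)$ agree at coordinate $i$. Let $\lambda$ be a parity check of the degree-$\ell$ Reed--Solomon code on $A$. If $\lambda$ is supported in $S_i$, then the codeword $\sum_\alpha\lambda_\alpha f(\alpha)$ vanishes at $i$. We call a space of checks \emph{heavy} if, in each of its quotients, the checks supported in a random $S_i$ occupy more dimensions than a subspace design allows. So $f$ must annihilate every heavy space.

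Heaviness survives coordinate-wise multiplication by any vector. We start with a heavy space of checks for the much larger degree $B\approx\eta|A|$, which exists by counting. We then multiply it repeatedly by vectors that behave like degree-$\ell$ polynomials and vanish on some $S_i$. Each step lowers $B$ by only $\ell$, but removes at least $B$ points from the support. After $O(1/\eta)$ steps the process stops, at a large set $Y$ on which the \emph{entire} space of degree-$\ell$ checks is heavy. Then $f$ is a curve on $Y$.

\medskip\noindent\textbf{Small fields.}
For a random code we need a union bound over the possible sets $S_i\cap Y$. These sets lie within the Johnson radius of the Reed--Solomon code on $Y$. We use this to show that a witness of rank $r$ admits only $|Y|^{O(r)}$ of them, whatever the value of $\ell$. To remove the remaining dependence of $q$ on $\ell$, we show that heaviness tolerates deleting a few points from the sets, and that after such deletions the sets have much shorter descriptions.

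\subsection{Related Works}

\paragraph{Proximity gaps.}
Reed--Solomon codes have proximity gaps up to the Johnson radius \cite{BCIKS}. Results near capacity include \cite{GG25,JLR26} for folded Reed--Solomon codes and \cite{GG25,YZ26,GGSWa,GGSWb} for random ensembles. In large characteristic, Reed--Solomon codes on arbitrary evaluation sets are now known to have proximity gaps up to capacity, with the larger error $n^{O_{\eta,\ell}(1)}/q$ \cite{Jer26,HKS26}. The standard $\Omega(n/q)$ lower bound perturbs a single codeword curve; see for example \cite{CWYZ26}. Ours perturbs $\Omega(L)$ of them at once. A different route from lists to lower bounds appears in \cite{GYXK26}. Our small-field counterexample adapts the subspace-polynomial example of \cite{BGKS20}.

\paragraph{Local properties and subspace design codes.}
We use local profiles as developed in \cite{MRRSW,LMS25,BCDZ25,GGSWa}, and we count them according to their rank as in \cite{GGSWb}. Largest heavy subspaces are terms of a Harder--Narasimhan filtration, in the sense of \cite{FW94}. Multiplying checks by a vector that vanishes on prescribed positions is familiar from error-locating pairs \cite{Pel92}. For $\ell=0$ and $q>L$, our argument gives another proof of the list-size bound of Chen and Zhang \cite{CZ25}.

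\subsection{Discussion and Open Problems}
Our results fall short in three ways.
\begin{itemize}
\item For random Reed--Solomon codes our field is still exponential in $\ell$, and its exponent can exceed that of \cite{GGSWb} by a factor $\log(1/\eta)$. Does $q=n\,\ell^{O_\eta(1)}$ suffice?
\item We do not know the best additive term when $q$ is large only in terms of $\eta$. It lies between $\Omega(\ell L^3)$ and $\ell(1/\eta)^{O(1/\eta)}$.
\item We do not treat random codes when $\ell$ is larger than a small multiple of $n$.
\end{itemize}

\section{Preliminaries}

Fix $R\in(0,1)$ with $k=Rn$ an integer, and let $\eta,\delta,L$ be as in \eqref{eq:params}. Note that $2<L<1/\eta$. A code is \emph{linear} if $\Sigma=\F$. A \emph{random linear code} is the image of a uniformly random linear map $\mathsf{Enc}:\F^k\to\F^n$. A \emph{random Reed--Solomon code} evaluates the polynomials of degree less than $k$ at a uniformly random tuple of $n$ distinct points. A \emph{random LDPC code} is drawn from Gallager's ensemble as in \cite[Definition 2.4]{GGSWa}. For LDPC codes we always assume that the check weight is odd and large enough in terms of $\ell,\eta,R,q$, and that $n\to\infty$.

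\subsection{Proximity Gaps and (Mutual) Correlated Agreement}

A \emph{degree-$\ell$ curve} is a formal polynomial $u(x)=\sum_{j=0}^\ell u_jx^j$ with $u_j\in\Sigma^n$. It is a \emph{codeword curve} if every $u_j\in C$. Two curves \emph{differ at $i$} if their $i$-th coordinates are different polynomials.

\begin{definition}[Correlated Agreement and Mutual Correlated Agreement]
$C$ has $(\ell,\delta,\eps,\gamma)$ \emph{correlated agreement} (CA) if, for all $\delta'\le\delta$, every degree-$\ell$ curve with more than $\eps q$ points $\delta'$-close to $C$ differs from some codeword curve in at most $\delta'n/(1-\gamma)$ coordinates.

$C$ has $(\ell,\delta,\eps)$ \emph{mutual correlated agreement} (MCA) if every degree-$\ell$ curve $u$ has at most $\eps q$ bad values $\alpha$. Here $\alpha$ is \emph{bad} if $u(\alpha)$ agrees with a codeword on some set $I$ of at least $(1-\delta)n$ coordinates, while every codeword curve differs from $u$ somewhere in $I$.
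\end{definition}

MCA implies CA with $\gamma=0$, and CA implies a proximity gap with the same parameters.

\begin{definition}[Curve-Decodability]
$C$ is $(\ell,\delta,a,b)$ \emph{curve-decodable} if the following holds. Let $u$ be a degree-$\ell$ curve, let $A\subset\F$ have size at least $a$, and let $f:A\to C$ satisfy $\Delta(u(\alpha),f(\alpha))\le\delta$ on $A$. Then some degree-$\ell$ codeword curve $c$ has $c(\alpha)=f(\alpha)$ for at least $b$ values $\alpha\in A$.
\end{definition}

Because $A$ is arbitrary, this implies the notion in \cite{GG25,GGSWa} and is monotone in $\delta$. The next lemma is essentially \cite[Theorems 3.4--3.6]{GG25}. We include the proof to fix the constants.

\begin{lemma}\label{lem:boost}
Let $\ell\ge1$, $a\ge\ell L^2$ and $b\ge2\ell L$. Suppose that $C$ is both $(\ell,\delta,a,b)$ and $(0,\delta+\eta/2,\lfloor L\rfloor+1,2)$ curve-decodable. Then:
\begin{enumerate}
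\item $C$ is $(\ell,\delta,(T-1)L+a,T)$ curve-decodable for every $T\ge1$;
\item $C$ has $(\ell,\delta,(\ell L/\gamma+a)/q,\gamma)$ CA for every $\gamma\in(0,1)$;
\item $C$ has $(\ell,\delta,(\ell L(1-R)n+a)/q)$ MCA.
\end{enumerate}
\end{lemma}

When (1)--(3) hold, we say that $C$ \emph{has additive term $a$ in degree $\ell$}. It then has an $(\ell,\delta,\eps,\gamma)$ proximity gap whenever $\eps q\ge\ell LM+a$. All three statements are trivial if $q<a$.

\begin{proof}
Assume $q\ge a$. Let $f:A\to C$ be $\delta'$-close to $u$ at every point, where $\delta'\le\delta$. Suppose a codeword curve $c$ matches $f$ at $T>\ell$ points and differs from $u$ in $e$ coordinates. Each of these coordinates is a disagreement at $T-\ell$ or more of the $T$ points, so
\begin{equation}\label{eq:count}
e(T-\ell)\le T\delta'n .
\end{equation}
Let $\mathcal C$ be the set of codeword curves that match $f$ at $b$ or more points. Since $b-\ell\ge2\ell\delta/\eta$, each has $e\le(\delta+\eta/2)n$.

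We claim $|\mathcal C|\le L$. Otherwise take $\lfloor L\rfloor+1$ of these curves. As $\ell L(L+1)/2<q$, they take distinct values at some $\beta\in\F$, and all these values are $(\delta+\eta/2)$-close to $u(\beta)$. Labelling them by distinct field elements contradicts the degree-$0$ hypothesis.

By the degree-$\ell$ hypothesis, fewer than $a$ points of $A$ are matched by no curve in $\mathcal C$. This gives (1). If $|A|>\ell L/\gamma+a$, some curve has $T>\ell/\gamma$, and \eqref{eq:count} gives (2).

For (3), let $A$ be the set of bad values and $f(\alpha)$ the codeword witnessing badness. If $f(\alpha)=c(\alpha)$ with $c\in\mathcal C$, then $u(\alpha)_i=c(\alpha)_i$ at some coordinate $i$ where $u$ and $c$ differ. For each $c$ this happens for at most $\ell e\le\ell(1-R)n$ values $\alpha$.
\end{proof}

\subsection{Subspace Design Codes and Local Profiles}

$C$ is a \emph{$(\tau,d)$ subspace design code} if every subspace $W\subset C$ of dimension at most $d$ satisfies
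\[\E_i\dim\{w\in W:w_i=0\}\le\tau\dim W.\]
Here and below, $i$ is uniform in $[n]$. Folded Reed--Solomon codes with large enough folding have $\tau$ arbitrarily close to $R$ \cite{GK16}.

A \emph{profile of rank $r$} is a tuple of subspaces $V_1,\dots,V_n\subset\F^r$. A linear code \emph{contains} it if some $n\times r$ matrix of rank $r$ has all its columns in the code and its $i$-th row in $V_i$ for every $i$.

\begin{lemma}\label{lem:profile}
Let $\zeta\in(0,1)$, and fix a profile of rank $r\ge1$ with $\E_i\dim V_i\le(1-R-3\zeta)r$.
\begin{enumerate}
\item A random linear code contains it with probability at most $q^{-2\zeta rn}$.
\item If $R<1-1/q$, the same bound holds for a random LDPC code whose check weight is odd and large in terms of $\zeta,r,R,q$, conditioned on an event $\mathsf{Good}$. This event has probability $1-o(1)$ and does not depend on the profile.
\item If $q\ge2rn$ and $\zeta n\ge2r$, a random Reed--Solomon code contains it with probability at most $r\,(4ern/(\zeta q))^{\zeta n/2}$.
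\end{enumerate}
\end{lemma}
\begin{proof}
At most $q^{(1-R-3\zeta)rn}$ matrices satisfy the row constraints. A fixed matrix of rank $r$ has its columns in a random linear code with probability at most $q^{kr}q^{-nr}$. For LDPC codes, conditioned on the good-distance event of \cite[Theorem 2.14]{MRRSW}, this probability is at most $q^{-(1-R)rn+\zeta n}$ by \cite[Lemma A.3]{GGSWa}. This proves (1) and (2).

For (3) we use \cite[Theorem 1.2(1)]{GGSWb}. It states that if $q>\max\{n,r(k-1)\}$ and $\zeta n\ge2r$, then a profile with threshold rate at least $R+\zeta$ is contained with probability at most $r\,(2erk/(\zeta(q-n)))^{\zeta n/2}$. The threshold rate is a maximum over proper subspaces of the row span $\F^r$, and the zero subspace contributes $1-\E_i\dim V_i/r\ge R+\zeta$.
\end{proof}

\subsection{Notations and Conventions}

For $S\subset Y\subset\F$ we view $\F^S$ as a subspace of $\F^Y$. Products of vectors are coordinate-wise. For a subspace $N\subset\F^Y$, let $N[S]$ be its subspace of vectors supported in $S$, and let $\supp N$ be the union of the supports of its vectors.

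Let $\RS_j(Y)\subset\F^Y$ consist of the evaluations of polynomials of degree at most $j$, and let
\[\Lambda_j(Y)=\RS_j(Y)^\perp\]
be its space of parity checks. We use the following facts freely: $\dim\Lambda_j(Y)=\max\{|Y|-j-1,0\}$; $\Lambda_j(Y)[S]=\Lambda_j(S)$; nonzero vectors of $\Lambda_j(Y)$ have weight at least $j+2$; and $P\Lambda_j(Y)\subset\Lambda_{j-t}(Y)$ for $P\in\RS_t(Y)$ and $t\le j$. A \emph{set system} is a tuple $\bS=(S_1,\dots,S_n)$ of subsets of $\F$.

\section{Heavy Spaces of Parity Checks}

This section concerns set systems only. No code appears in it.

\subsection{Basic Properties}

\begin{definition}[Heavy Space]
Let $\tau\ge0$. A subspace $N\subset\F^Y$ is \emph{$\tau$-heavy} for $\bS$ if every nonzero linear map $\phi$ defined on $N$ satisfies
\[\E_i\dim\phi(N[S_i])>\tau\dim\phi(N).\]
\end{definition}

Put $\psi(N)=\E_i\dim N[S_i]-\tau\dim N$. By rank-nullity,
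\begin{equation}\label{eq:psi}
\psi(N)-\psi(\ker\phi)=\E_i\dim\phi(N[S_i])-\tau\dim\phi(N).
\end{equation}
So $N$ is heavy exactly when $\psi(N')<\psi(N)$ for every proper subspace $N'$ of $N$.

\begin{lemma}\label{lem:basic}
Fix $\tau$ and $\bS$.
\begin{enumerate}
\item Every subspace $V\subset\F^Y$ has a heavy subspace $H$ that contains all its heavy subspaces. If $\psi(V)>0$, then $H\ne0$. The quotient map $\phi:V\to V/H$ satisfies $\E_i\dim\phi(V[S_i])\le\tau\dim(V/H)$.
\item If $N$ is heavy and $g\in\F^Y$, then $gN$ is heavy.
\item If $N$ is heavy, then each $\alpha\in\supp N$ lies in $\supp N[S_i]$ for more than $\tau n$ indices $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be a minimal maximizer of $\psi$ among the subspaces of $V$. It is heavy, and the last two claims of (1) follow from $\psi(0)=0$ and \eqref{eq:psi}. If $N\subset V$ is heavy and $N\not\subset H$, then $(N+H)[S_i]\supset N[S_i]+H[S_i]$ gives
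\[\psi(N+H)\ge\psi(H)+\psi(N)-\psi(N\cap H)>\psi(H),\]
a contradiction.

For (2), compose a map on $gN$ with multiplication by $g$, and use $g\cdot N[S_i]\subset(gN)[S_i]$. For (3), take $\phi(\lambda)=\lambda_\alpha$.
\end{proof}

\subsection{Finding a Heavy Cluster}

The next theorem is the core of the paper. In it, and in Section \ref{sec:witness}, $L$ may be any real number satisfying the stated inequality.

\begin{theorem}[Heavy Cluster]\label{thm:cluster}
Let $0\le\tau<p\le1$ and $L\ge(1-\tau)/(p-\tau)$. Let $\ell\ge0$ and $b\ge\ell+2$ be integers. Suppose that $S_1,\dots,S_n\subset A\subset\F$ satisfy $\E_i|S_i|\ge p|A|$, and that
\begin{equation}\label{eq:size}
|A|>L\bigl(b-1+\lceil2\ell L\rceil\bigr).
\end{equation}
Then there are $Y\subset A$ and an integer $B$ with $|Y|\ge B\ge\sqrt{b^2+2\ell|Y|}$ such that $\Lambda_\ell(Y)$ is $\tau$-heavy for the system
\[S_i^*=\begin{cases}S_i\cap Y&\text{if }|S_i\cap Y|\ge B,\\ \emptyset&\text{otherwise.}\end{cases}\]
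\end{theorem}
\begin{proof}
Call a pair $(N,B)$ \emph{admissible} if $B\ge2$ is an integer, $N$ is a nonzero subspace of $\Lambda_{B-2}(A)$ that is heavy for $\bS$, and
\[B^2\ge b^2+2\ell\,|\supp N|.\]

An admissible pair exists. Indeed, let $B=\lceil|A|/L\rceil$. By \eqref{eq:size} we have $B\ge b+2\ell L$, so $B^2-2\ell|A|\ge B(B-2\ell L)\ge b^2$. Also $|A|>L(B-1)$, so
\[\psi(\Lambda_{B-2}(A))\ge\bigl(p|A|-(B-1)\bigr)-\tau\bigl(|A|-(B-1)\bigr)>0 .\]
Lemma \ref{lem:basic}(1) now supplies $N$.

Choose an admissible pair for which $Y=\supp N$ is as small as possible. Then $B\ge b\ge\ell+2$. Nonzero vectors of $N$ have weight at least $B$. Hence $|Y|\ge B$ and $N[S_i]=N[S_i^*]$, so $N$ is heavy for $\bS^*$. Let $H$ be the largest subspace of $\Lambda_\ell(Y)$ that is heavy for $\bS^*$. We must show that $H=\Lambda_\ell(Y)$.

For $P\in\RS_{B-2-\ell}(Y)$, the space $PN$ is heavy for $\bS^*$ and lies in $\Lambda_\ell(Y)$, so $PN\subset H$. Thus $\langle g\lambda,P\rangle=\langle g,P\lambda\rangle=0$ for all $g\in H^\perp\subset\F^Y$ and $\lambda\in N$. In other words,
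\begin{equation}\label{eq:mult}
gN\subset\Lambda_{B-\ell-2}(Y)\qquad\text{for every }g\in H^\perp .
\end{equation}

Let $i$ be an index with $S_i^*\ne\emptyset$, and suppose that a nonzero $g\in H^\perp$ vanishes on $S_i^*$. The space $gN$ is nonzero because $\supp N=Y$. It is heavy for $\bS$, and its support has size at most $|Y|-B$. Moreover,
\[(B-\ell)^2\ge B^2-2\ell B\ge b^2+2\ell(|Y|-B).\]
By \eqref{eq:mult}, the pair $(gN,B-\ell)$ is admissible. This contradicts the choice of $Y$.

So no such $g$ exists, which means that $H+\F^{S_i^*}=\F^Y$. Intersecting with $\Lambda_\ell(Y)$ gives $H+\Lambda_\ell(S_i^*)=\Lambda_\ell(Y)$. By Lemma \ref{lem:basic}(3), more than $\tau n$ of the sets $S_i^*$ are nonempty, and for each of them $\Lambda_\ell(S_i^*)$ maps onto $\Lambda_\ell(Y)/H$. By Lemma \ref{lem:basic}(1), this quotient is zero.
\end{proof}

\subsection{Behavior Under Thinning}

A \emph{$\xi$-thinning} of $\bS$ is a system $\bS'$ with $S_i'\subset S_i$ such that every point lies in $S_i\setminus S_i'$ for at most $\xi n$ indices $i$. A cluster for a larger degree remains a cluster for degree $\ell$ after thinning. We need this only for Theorem \ref{thm:main-any}.

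\begin{lemma}\label{lem:thin}
Let $d\ge2\ell\ge2$ and $0<\zeta\le\tau$. Suppose that $\Lambda_d(Y)\neq0$ is $\tau$-heavy for a system $\bS$ of subsets of $Y$ whose nonempty members have size greater than $2d$. If $\xi|Y|\le\zeta d/10$, then $\Lambda_\ell(Y)$ is $(\tau-\zeta)$-heavy for every $\xi$-thinning $\bS'$ of $\bS$.
\end{lemma}
\begin{proof}
Note that $|Y|>2d$ and $\E_i|S_i\setminus S_i'|\le\xi|Y|$. For $j\in\{\ell,d\}$, let $H_j$ be the largest subspace of $\Lambda_j(Y)$ that is $(\tau-\zeta)$-heavy for $\bS'$. Let $\phi_j$ be the quotient map by $H_j$, and $c_j$ its rank. We must show that $c_\ell=0$.

Deleting a point of $S$ lowers $\dim\phi_d(\Lambda_d(S))$ by at most one. By Lemma \ref{lem:basic}(1) and the heaviness of $\Lambda_d(Y)$,
\[(\tau-\zeta)c_d\ge\E_i\dim\phi_d(\Lambda_d(S_i'))\ge\tau c_d-\xi|Y| .\]
So $c_d\le d/10$, and in particular $H_d\ne0$. Let $G$ be the space of $g\in H_\ell^\perp$ that vanish on $\supp H_d$. Then $G\cap\RS_\ell(Y)=0$, so $\dim G\le c_\ell$. Choose $J\subset Y$ with $|J|=\dim G$ such that restriction to $J$ is injective on $G$.

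Suppose that $|S_i'|>d$ and that $g\in H_\ell^\perp$ vanishes on $S_i'$. We claim that $g\in G$. By Lemma \ref{lem:basic}(2), $PH_d\subset H_\ell$ for $P\in\RS_{d-\ell}(Y)$, and hence $g\RS_{d-\ell}(Y)\subset H_d^\perp$. This space meets $\RS_d(Y)$ trivially, since its vectors have more than $d$ zeros. So its dimension, which is $\min\{|\supp g|,d-\ell+1\}$, is at most $c_d<d-\ell+1$. Therefore the space equals $\F^{\supp g}$. Being orthogonal to $H_d$, it forces $g\in G$.

For such $i$, the annihilator of $H_\ell+\Lambda_\ell(S_i')$ is $\RS_\ell(Y)\oplus\{g\in H_\ell^\perp:g|_{S_i'}=0\}$. By the claim, the second summand has dimension at most $|J\setminus S_i'|$. Hence
\[\dim\phi_\ell(\Lambda_\ell(S_i'))\ge(c_\ell-|J|)+|J\cap S_i'|\qquad\text{whenever }|S_i'|>d .\]
By Lemma \ref{lem:basic}(3) and Markov's inequality, every $\alpha\in Y$ satisfies
\[\mathbb P_i\bigl(\alpha\in S_i'\text{ and }|S_i'|>d\bigr)>\tau-\xi-\xi|Y|/d>\tau-\zeta .\]
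If $c_\ell>0$, the last two displays give $\E_i\dim\phi_\ell(\Lambda_\ell(S_i'))>(\tau-\zeta)c_\ell$. This contradicts Lemma \ref{lem:basic}(1).
\end{proof}

\section{Curve-Decoding via Heavy Spaces}

\subsection{Witnesses}\label{sec:witness}

An \emph{instance of agreement $p$} consists of a degree-$\ell$ curve $u$, a set $A\subset\F$ and a map $f:A\to C$ with $\Delta(u(\alpha),f(\alpha))\le1-p$ on $A$. Its set system is $S_i=\{\alpha\in A:f(\alpha)_i=u(\alpha)_i\}$. Every point of $A$ lies in at least $pn$ of these sets. Extend $f$ linearly by $f(\lambda)=\sum_\alpha\lambda_\alpha f(\alpha)$, and put
\[W(Y)=f(\Lambda_\ell(Y))\subset C\qquad\text{for }Y\subset A .\]
All codewords in $W(S_i)$ vanish at coordinate $i$. If $|Y|>\ell$ and $W(Y)=0$, then $f$ satisfies all degree-$\ell$ checks on $Y$. It therefore agrees on $Y$ with the codeword curve that interpolates $\ell+1$ of its values.

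\begin{proposition}\label{prop:witness}
Let $\tau,p,L,\ell,b$ be as in Theorem \ref{thm:cluster}, and let $d\ge(\ell+1)/(p-\tau)$ be an integer. Suppose that an instance of agreement $p$ satisfies \eqref{eq:size}, and that no codeword curve matches $f$ at $b$ points. Then some $Y\subset A$ satisfies
\[1\le\dim W(Y)\le d\qquad\text{and}\qquad\E_i\dim W(S_i\cap Y)>\tau\dim W(Y).\]
\end{proposition}
\begin{proof}
The vectors $(1,\alpha,\dots,\alpha^\ell,f(\alpha))$ with $\alpha\in A$ have rank $\ell+1+\dim W(A)$. If $\dim W(A)\ge d$, let $Y$ index $\ell+1+d$ independent ones. Then $f$ is injective on $\Lambda_\ell(Y)$, so $\dim W(Y)=d$ and
\[\E_i\dim W(S_i\cap Y)\ge p(\ell+1+d)-(\ell+1)>\tau d .\]
Otherwise take $Y$ from Theorem \ref{thm:cluster}. As $|Y|\ge b$, we have $W(Y)\ne0$. Apply heaviness with $\phi=f$.
\end{proof}

No such subspace $W(Y)$ exists in a $(\tau,d)$ subspace design code. This proves the following theorem.

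\begin{theorem}[Curve-Decoding of Subspace Design Codes]\label{thm:sdc-cd}
Let $C$ be a $(\tau,d)$ subspace design code, let $\tau+(\ell+1)/d\le p\le1$, and let $L\ge(1-\tau)/(p-\tau)$. Then $C$ is $(\ell,1-p,a,b)$ curve-decodable whenever $b\ge\ell+2$ and $a>L(b-1+\lceil2\ell L\rceil)$. In particular, $a=bL+2\ell L^2$ suffices.
\end{theorem}

For random codes we turn witnesses into profiles. A \emph{frame} of degree $\ell$ is a pair $(Y,U)$ with $|Y|>\ell$ and $\RS_\ell(Y)\subset U\subset\F^Y$, where $U$ is a subspace. Its \emph{rank} is $r=\dim U-\ell-1$. For $r\ge1$, at most $q^a\cdot q^{ar}\le q^{2ar}$ frames have rank $r$ and $|Y|\le a$.

For each frame, fix a surjection $\phi_U:\Lambda_\ell(Y)\to\F^r$ with kernel $U^\perp$, and put $\rho(S)=\dim\phi_U(\Lambda_\ell(S))$. Then
\begin{equation}\label{eq:rho}
\rho(S)=\dim(U|_S)-\ell-1\qquad\text{when }|S|>\ell .
\end{equation}
For a system $\bP$ of subsets of $Y$, the \emph{profile of $(Y,U,\bP)$} is given by $V_i=\phi_U(\Lambda_\ell(P_i))^\perp$. So $\dim V_i=r-\rho(P_i)$.

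Now let $C$ be linear. The frame of an instance on $Y\subset A$ is spanned by $\RS_\ell(Y)$ and the $n$ vectors $(f(\alpha)_i-u(\alpha)_i)_{\alpha\in Y}$. So $S_i\cap Y$ is the zero set of a vector of $U$. The kernel of $f$ on $\Lambda_\ell(Y)$ is $U^\perp$. Hence $\rho(S)=\dim W(S)$, and $f$ induces an injection $\F^r\to C$. The matrix of this injection shows that
\begin{equation}\label{eq:contain}
C\text{ contains the profile of }(Y,U,\bP)\text{ whenever }P_i\subset S_i\cap Y\text{ for all }i .
\end{equation}

\subsection{Counting Zero Sets}

A zero set $S$ of a vector of $U$ is a flat of the matroid with rank function $S\mapsto\dim(U|_S)$. It is therefore determined by at most $\dim U=\ell+1+r$ of its points. Within the Johnson radius we can remove the dependence on $\ell$. The proof combines Sudan's interpolation \cite{Sud97} with Hensel lifting as used in \cite{BCIKS}. It also uses the following bound of R\'onyai, Babai and Ganapathy \cite{RBG01}: over any field, $y$ polynomials of degree at most $D$ in $v$ variables have at most $\binom{yD+v}{v}\le(yD+1)^v$ zero patterns.

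\begin{lemma}\label{lem:zeros}
Let $(Y,U)$ be a frame of rank $r\ge1$, and let $y=|Y|$. At most $y^{11r}$ sets of size greater than $\sqrt{2\ell y}$ are zero sets of vectors of $U$.
\end{lemma}
\begin{proof}
We have $y\ge2$. For $\ell=0$ there are at most $(y+1)^{r+1}$ zero sets in all, so let $\ell\ge1$. Let $B$ be the least integer greater than $\sqrt{2\ell y}$. We may assume $B\le y$, so that $2\ell<y$. Write $U=\RS_\ell(Y)\oplus\langle F_1,\dots,F_r\rangle$, and put $w_g=\sum_jg_jF_j$ for $g\in\F^r$. Call $(g,c)$ \emph{rich} if $c$ is a polynomial of degree at most $\ell$ that agrees with $w_g$ on at least $B$ points. We must count the agreement sets of rich pairs.

\emph{Interpolation.} Order the monomials $x^iz^j$ by weight $i+\ell j$, breaking ties by $j$, and call them $m_1,m_2,\dots$. At least $B^2/(2\ell)>y$ of them have weight below $B$. Let $Q_g(x,z)$ be a nonzero polynomial that vanishes at all points $(\alpha,w_g(\alpha))$ and has the least possible leading monomial, say $m_{t+1}$. Then $1\le t\le y$, and $Q_g$ has weight below $B$.

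If $(g,c)$ is rich, then $Q_g(x,c(x))=0$, so $z-c(x)$ divides $Q_g$. It divides only once, since otherwise $Q_g/(z-c(x))$ would also vanish at all the points. Thus $\partial_zQ_g(x,c(x))\ne0$.

\emph{A common polynomial.} Fix $t$, and consider only those $g$ with this value of $t$. Let $E(g)$ be the $y\times(t+1)$ matrix with entries $m_s(\alpha,w_g(\alpha))$. Its first $t$ columns are independent. There are finitely many $g$, so some $t\times y$ matrix $\Pi$ over $\overline\F$ makes $\Pi E(g)$ have rank $t$ for all of them. Append the row $(m_1,\dots,m_{t+1})$ to $\Pi E(g)$, and let $Q(x,z;g)$ be the determinant. It is a polynomial of degree at most $y^2$ in $(z,g)$. For each of our $g$, Cramer's rule shows that it is a nonzero scalar multiple of $Q_g$.

\emph{Lifting.} Choose $x_0\in\overline\F$ with $\partial_zQ(x_0,c(x_0);g)\ne0$ for all of our rich pairs. With a new variable $z_0$, expand
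\[Q(x_0+X,z_0+Z;g)=\sum_{i,j}Q_{ij}(g,z_0)X^iZ^j .\]
For a rich pair, set $z_0=c(x_0)$ and write $c(x_0+X)=z_0+\sum_{s=1}^\ell c_sX^s$. Then $Q_{01}(g,z_0)\ne0$. Comparing coefficients of $X^s$ gives
\[Q_{01}c_s=-\sum Q_{ij}\,c_{s_1}\cdots c_{s_j},\]
where the sum is over $(i,j)\ne(0,1)$ and positive $s_1,\dots,s_j$ with $i+s_1+\dots+s_j=s$. Every term has $2i+j\ge2$. By induction, $c_s=N_s/Q_{01}^{2s-1}$, where $N_s(g,z_0)$ is a polynomial of degree at most $(2s-1)y^2$ that does not depend on the pair.

So for each $\alpha\in Y$, the quantity $Q_{01}^{2\ell}\,(w_g(\alpha)-c(\alpha))$ is the value at $(g,z_0)$ of a fixed polynomial of degree at most $2\ell y^2+1\le y^3$. The agreement set is a zero pattern of these $y$ polynomials in $r+1$ variables. Summing over $t$, there are at most $y(y^4+1)^{r+1}\le y^{11r}$ agreement sets.
\end{proof}

\subsection{Compressing Zero Sets over Any Field}

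We now replace the base $|Y|$ in Lemma \ref{lem:zeros} by a small power of $q$, at the price of thinning.

\begin{lemma}[Anchors]\label{lem:anchor}
Let $0<\sigma\le1/4$, let $m\ge1$ be an integer, and let $(Y,U)$ be a frame of rank $r$ with $|Y|\ge4(\ell+1)\sigma^{-8m}$. There are at most $132m\sigma^{-9}q^{2r/m}$ subsets of $Y$ of size $\ell+1$, called \emph{anchors}, such that every vector of $U$ with at least $\sigma|Y|$ zeros vanishes on an anchor.
\end{lemma}
\begin{proof}
Put $\sigma_j=(\sigma/4)^{j+1}$, so that $\sigma_m\ge\sigma^{4m}$ and $\ell/|Y|\le\sigma_m^2/2$. By the Johnson bound, a coset of $\RS_\ell(Y)$ has at most $2/\sigma_m$ vectors with $\sigma_m|Y|$ or more zeros. So $U$ has at most $\Phi=2q^r\sigma^{-4m}$ such vectors.

Let $\mathcal Z\subset U$ be a nonempty set of vectors, each with at least $\sigma|Y|$ zeros, that is closed under multiplication by $\F^*$. Let $\kappa$ be the largest number of its vectors that vanish on a common set of size $\ell+1$. We claim that
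\begin{equation}\label{eq:popular}
\kappa\ge\frac{\sigma}{32\,\Phi^{1/m}}\,|\mathcal Z| .
\end{equation}
Let $Y_0$ be the set of points at which at least a $\sigma/2$ fraction of $\mathcal Z$ vanishes. Then $|Y_0|\ge\sigma|Y|/2$. Let $\mathcal E_j$ be the set of vectors of $U$ with at least $\sigma_j|Y|$ zeros in $Y_0$. Thus $0\in\mathcal E_0$ and $|\mathcal E_m|\le\Phi$.

Fix $j<m$ and $v\in\mathcal E_j$. By averaging, at least $\sigma|\mathcal Z|/4$ vectors $w\in\mathcal Z$ vanish on at least a $\sigma/4$ fraction of the zeros of $v$ in $Y_0$. For these, $v+w\in\mathcal E_{j+1}$. Call a zero of $v+w$ \emph{accidental} if $w$ is nonzero there. Over the nonzero multiples of $w$, the average number of accidental zeros is at most $|Y|/(q-1)\le2$. So at least half of these $w$ give at most three accidental zeros. Call such pairs $(v,w)$ \emph{good}. There are at least $\sigma|\mathcal E_j||\mathcal Z|/8$ good pairs.

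Given $v'\in\mathcal E_{j+1}$, fix four disjoint sets of $\ell+1$ of its zeros. In a good pair with sum $v'$, the vector $w$ vanishes on one of the four. So at most $4\kappa$ good pairs have sum $v'$, and $|\mathcal E_{j+1}|\ge|\mathcal E_j|\cdot\sigma|\mathcal Z|/(32\kappa)$. Iterating $m$ times proves \eqref{eq:popular}.

Now choose anchors greedily, applying \eqref{eq:popular} to the vectors not yet covered. The number of steps is at most $1+32\sigma^{-1}\Phi^{1/m}\ln\Phi\le33m\sigma^{-1}\Phi^{2/m}$. Finally, $\Phi^{2/m}\le4\sigma^{-8}q^{2r/m}$.
\end{proof}

\begin{lemma}[Compression]\label{lem:compress}
In the setting of Lemma \ref{lem:anchor}, let $r\ge1$, $|Y|\le n$ and $0<\xi\le1$. There is a family $\mathcal P$ of at most $(800m\sigma^{-9}\xi^{-1}q^{2/m})^{rn}$ set systems with the following property. Suppose that each $S_i$ is either empty or the zero set, of size at least $\sigma|Y|$, of a vector of $U$. Then there are a $\xi$-thinning $\bS'$ of $\bS$ and a system $\bP\in\mathcal P$ with $P_i\subset S_i$ and $\rho(P_i)=\rho(S_i')$ for all $i$.
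\end{lemma}
\begin{proof}
Choose an anchor $T_i\subset S_i$, with $T_i=\emptyset$ if $S_i=\emptyset$. For $X\subset Y$, put
\[P_i=T_i\cup(S_i\cap X),\qquad S_i'=\{\alpha\in S_i:\rho(P_i\cup\{\alpha\})=\rho(P_i)\}.\]
By \eqref{eq:rho}, $\rho(S_i')=\rho(P_i)$. Start with $X=\emptyset$. While some point lies in $S_i\setminus S_i'$ for more than $\xi n$ indices, add it to $X$. Each step raises $\E_i\rho(P_i)$ by more than $\xi$. So the process ends with $|X|\le r/\xi$, and then $\bS'$ is a $\xi$-thinning.

By \eqref{eq:rho} again, each $P_i$ can be shrunk to $T_i$ together with at most $r$ points of $X$ without changing $\rho(P_i)$. There are at most $2^{|Y|}\le2^n$ choices of $X$. Given $X$, there are at most $1+132m\sigma^{-9}q^{2r/m}(e/\xi)^r$ choices of each $P_i$.
\end{proof}

\section{Optimal Proximity Gaps}

We return to the parameters \eqref{eq:params}, with $\ell\ge1$, and set
\[\tau=R+\eta/2,\qquad p=R+3\eta/2,\qquad\zeta=\eta/8 .\]
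Then $1-p=\delta+\eta/2$, $\tau-\zeta=R+3\zeta$ and $(1-\tau)/(p-\tau)\le L$. Define
\[a_0=\lfloor L\rfloor+1,\quad b_0=2,\qquad a_j=\lfloor5jL^2\rfloor,\quad b_j=\lceil2jL\rceil\quad(j\ge1).\]
Since $L>2$, for $j\ge1$ we have $b_j\ge j+2$ and $L(2b_j-1)<4jL^2+L<a_j$. So for every $j\ge0$, a set of size $a_j$ satisfies \eqref{eq:size} in degree $j$ with $b=b_j$.

Call $C$ \emph{$j$-good} if it is $(j,1-p,a_j,b_j)$ curve-decodable. By Lemma \ref{lem:boost}, a code that is $0$-good and $\ell$-good has additive term $5\ell L^2$ in degree $\ell$.

\subsection{Subspace Design Codes}

\begin{theorem}[PG, CA and MCA for Subspace Design Codes]\label{thm:sdc}
Every $(R+\eta/2,\lceil(\ell+1)/\eta\rceil)$ subspace design code has additive term $5\ell L^2$ in degree $\ell$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:sdc-cd}, the code is $0$-good and $\ell$-good.
\end{proof}

\subsection{Random Linear and LDPC Codes}

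In this subsection $C$ is a random linear or LDPC code. For LDPC codes, probabilities are conditioned on $\mathsf{Good}$. Removing the conditioning costs $o(1)$.

\begin{lemma}\label{lem:union}
Fix a degree and an integer $1\le a\le\zeta n/4$. To each frame with $|Y|\le a$ and rank $r\ge1$, assign a family of at most $q^{\zeta rn}$ set systems. With probability at least $1-2q^{-\zeta n/2}$, the code $C$ contains no profile of a triple $(Y,U,\bP)$ such that $\bP$ is assigned to $(Y,U)$ and $\E_i\rho(P_i)>(\tau-\zeta)r$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:profile}, the failure probability is at most $\sum_{r\ge1}q^{2ar}q^{\zeta rn}q^{-2\zeta rn}\le2q^{-\zeta n/2}$.
\end{proof}

\begin{theorem}[PG, CA and MCA for Random Linear and LDPC Codes]\label{thm:rlc}
Let $q\ge(5\ell L^2)^{96/\eta}$ and $n\ge160\ell L^2/\eta$. With probability at least $1-4q^{-\eta n/16}$, the code $C$ has additive term $5\ell L^2$ in degree $\ell$.
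\end{theorem}
\begin{proof}
We show that $C$ is $j$-good with probability at least $1-2q^{-\zeta n/2}$ whenever $q^\zeta\ge a_j^{12}$ and $a_j\le\zeta n/4$. The theorem follows by taking $j=0$ and $j=\ell$.

To a frame of degree $j$ with $|Y|\le a_j$, assign all systems in which each member is either empty or one of the zero sets counted in Lemma \ref{lem:zeros}. There are at most $(a_j^{11r}+1)^n\le q^{\zeta rn}$ of them. Assume the conclusion of Lemma \ref{lem:union}.

Given an instance of agreement $p$ with $|A|=a_j$, take $Y$ and $\bS^*$ from Theorem \ref{thm:cluster}, and let $(Y,U)$ be the frame of the instance. Suppose that its rank $r$ is positive. The nonempty sets $S_i^*$ have size greater than $\sqrt{2j|Y|}$, so $\bS^*$ is assigned to this frame. Heaviness, applied to $\phi_U$, gives $\E_i\rho(S_i^*)>\tau r$. By \eqref{eq:contain}, this is a contradiction. So $W(Y)=0$, and a codeword curve matches $f$ at $|Y|\ge b_j$ points.
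\end{proof}

\begin{theorem}[PG, CA and MCA over Every Field]\label{thm:any}
There is an absolute constant $c$ such that the following holds for $K=(1/\eta)^{c/\eta}$ and every prime power $q$. If $n\ge K\ell$, then with probability at least $1-4q^{-\eta n/16}$, the code $C$ has additive term $K\ell$ in degree $\ell$.
\end{theorem}
\begin{proof}
The claim is trivial if $q<K\ell$, so assume $q\ge K$. Put
\[\sigma=\frac1{3L},\qquad m=\Bigl\lceil\frac4\zeta\Bigr\rceil,\qquad\xi=\frac{\zeta}{50L^2},\qquad d=\ell\,\lceil8\sigma^{-8m}\rceil .\]
Recall that $2<L<1/\eta$. For large enough $c$ we therefore have
\[a_0\le a_d\le\zeta K\ell/4,\qquad q^\zeta\ge a_0^{12},\qquad q^{\zeta/2}\ge800m\sigma^{-9}\xi^{-1}.\]
By the previous proof, $C$ is $0$-good with probability at least $1-2q^{-\zeta n/2}$. By Lemma \ref{lem:boost}, it remains to show that $C$ is $(\ell,\delta,a_d,b_d)$ curve-decodable with the same probability.

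To each frame of degree $\ell$ and positive rank with $d\le|Y|\le a_d$, assign the family of Lemma \ref{lem:compress}. It has size at most $q^{\zeta rn}$. Assign the empty family to the other frames, and assume the conclusion of Lemma \ref{lem:union}.

Given a degree-$\ell$ instance of agreement $p$ with $|A|=a_d$, apply Theorem \ref{thm:cluster} to its set system \emph{in degree $d$}. We obtain $Y$ with $b_d\le|Y|\le5dL^2$ such that $\Lambda_d(Y)$ is $\tau$-heavy for $\bS^*$. The nonempty sets $S_i^*$ have size at least $2dL$, which exceeds both $2d$ and $\sigma|Y|$. Also $\xi|Y|\le\zeta d/10$.

Suppose that the degree-$\ell$ frame of the instance on $Y$ has rank $r\ge1$. Apply Lemma \ref{lem:compress} to $\bS^*$ to get $\bS'$ and $\bP$. By Lemma \ref{lem:thin}, $\Lambda_\ell(Y)$ is $(\tau-\zeta)$-heavy for $\bS'$. Hence $\E_i\rho(P_i)=\E_i\rho(S_i')>(\tau-\zeta)r$. By \eqref{eq:contain}, this is a contradiction. So $W(Y)=0$, as required.
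\end{proof}

\subsection{Random Reed--Solomon Codes}

\begin{theorem}[PG, CA and MCA for Random Reed--Solomon Codes]\label{thm:rrs}
There is an absolute constant $c$ such that the following holds. Let $n\ge c\ell^2/\eta^4$ and $q\ge n\,(1/\eta)^{c\ell/\eta^2}$. With probability at least $1-2^{-n}$, a random Reed--Solomon code has additive term $5\ell L^2$ in degree $\ell$.
\end{theorem}
\begin{proof}
Let $a=a_\ell\le5\ell/\eta^2$ and $d=\lceil(\ell+1)/\eta\rceil$. Suppose that $C$ is not $j$-good for some $j\in\{0,\ell\}$. By Proposition \ref{prop:witness} and \eqref{eq:contain}, $C$ contains the profile of a triple $(Y,U,\bP)$ with $|Y|\le a$, rank $1\le r\le d$ and $\E_i\rho(P_i)>\tau r$, in which every $P_i$ is the zero set of a vector of $U$.

A zero set is determined by at most $\ell+1+d$ of its points, so a frame has at most
\[\Theta=\sum_{s\le\ell+1+d}\binom as=(1/\eta)^{O(\ell/\eta)}\]
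of them. By Lemma \ref{lem:profile}(3), the failure probability is at most
\[2d^2\,q^{2ad}\,\Theta^n\Bigl(\frac{4edn}{\zeta q}\Bigr)^{\zeta n/2}.\]
We have $ad=O(\ell^2/\eta^3)$. For large $c$, the bound on $n$ gives $2ad\le\zeta n/4$ and $2d^2n^{2ad}\le e^{\ell n}$. The probability is thus at most $\bigl(e^\ell\,\Theta\,(4ed/\zeta)^{\zeta/2}(n/q)^{\zeta/4}\bigr)^n$. By the bound on $q$, this is at most $2^{-n}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The Error Is Optimal}

\begin{theorem}\label{thm:lower}
Let $L\ge8$, $\eta n\ge6$, $0\le\gamma\le1/(2L)$, $\ell\mid q-1$ and $q\ge2\ell LM$. Let $C$ be a code of rate $R$ as in Theorem \ref{thm:sdc}, \ref{thm:rlc} or \ref{thm:rrs}. Then (with high probability, if $C$ is random) $C$ has no $(\ell,\delta,\eps,\gamma)$ proximity gap with $\eps q\le\ell LM/200$.
\end{theorem}
\begin{proof}
Put $t=\lceil(1-\delta)n\rceil$, $t'=\lceil(1-\frac{\delta}{1-\gamma})n\rceil-1$ and $g=t-t'$. A word with $t$ agreements with some codeword is $\delta$-close to $C$. A word with at most $t'$ agreements with every codeword is farther than $\delta/(1-\gamma)$. Since $\delta/(1-\gamma)\le1-R$, we have
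\[1\le g\le(1-R)\gamma n+2\le\frac{3(1-R)n}{M},\qquad(R+\tfrac32\eta)n-1\le t'<(R+2\eta)n .\]

Take a nonzero codeword $w$ with at least $k-1$ zeros, and let $Z$ be its zero set. Assume for now that $|Z|\le(R+\eta/2)n$. Then $h=t'-|Z|$ satisfies $g\le\eta n-1\le h\le3\eta n$.

By a rule depending only on $Z$, split $[n]\setminus Z$ into $s=\lfloor M/8\rfloor$ \emph{groups} of size $g$ and some number $m$ of \emph{blocks}. All blocks have size $h$, except for at most one smaller block. The groups use at most $\frac38(1-R)n$ coordinates. So at least $\lfloor L/6\rfloor$ blocks are full, and $m\le2L$.

Let $\omega$ generate the group of $\ell$-th powers in $\F^*$. Its order exceeds $ms$. Define $u(x)_i=0$ on $Z$, and
\[u(x)_i=\omega^jw_i\ \text{ on block }j\in\{0,\dots,m-1\},\qquad u(x)_i=\omega^{-mj'}x^\ell w_i\ \text{ on group }j'\in\{0,\dots,s-1\}.\]
If block $j$ is full and $\alpha^\ell=\omega^{j+mj'}$, then $u(\alpha)$ agrees with $\omega^jw$ on $|Z|+h+g=t$ coordinates. As $M\ge2L\ge16$, this gives at least $\ell\lfloor L/6\rfloor\lfloor M/8\rfloor\ge\ell LM/192$ close points.

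Next choose $\alpha_0$ with $\alpha_0^\ell=\omega^{ms}$, and write $u(\alpha_0)_i=\mu_iw_i$, with $\mu_i=0$ on $Z$. Distinct blocks and groups have distinct multipliers $\mu_i$. So a multiple of $w$ has at most $|Z|+h=t'$ agreements with $u(\alpha_0)$. Suppose that a codeword $c\notin\langle w\rangle$ agrees with $u(\alpha_0)$ on a set $I$ with $|I|>t'$. Then $w$ vanishes at each $i\in Z$, and $c-\mu_iw$ vanishes at each $i\in I$. Hence the subspace of $\langle w,c\rangle$ vanishing at a random coordinate has average dimension at least $(|Z|+|I|)/n>2(R+\eta/2)$.

The subspace design property excludes this, and it also excludes $|Z|>(R+\eta/2)n$. For a random code, either event makes $C$ contain one of at most $2^n+4^n$ fixed profiles, indexed by $Z$ or by $(Z,I)$. These have rank $r\le2$ and $\E_i\dim V_i\le(1-R-\eta/2)r$. By Lemma \ref{lem:profile} and the assumed field sizes, none of them is contained, with high probability. So $\Delta(u(\alpha_0),C)>\delta/(1-\gamma)$.
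\end{proof}

\subsection{The Additive Term Is Necessary for Curve-Decoding}

One might hope that $a=O(bL)$ suffices in Theorem \ref{thm:sdc-cd} for every $b\ge\ell+2$. For $\ell\ge L$, the next result shows that $a=\Omega(\ell L^2)$ is needed already at $b=\ell+2$.

\begin{proposition}
Let $L\ge9$, $R\ge4\eta$, $\eta n\ge L$ and $\ell\ge N=\lfloor L/3\rfloor$. In every characteristic there is a finite field $\F_0$, depending only on $\ell$ and $N$, such that no code of rate $R$ over a field $\F\supset\F_0$ is $(\ell,\delta,\binom N2(\ell-N+3),\ell+2)$ curve-decodable.
\end{proposition}
\begin{proof}
Let $D=\ell-N+1$, and work over the algebraic closure of the prime field. Fix distinct $\beta_1,\dots,\beta_N$. Put $y_j=p_j(x)/(x-\beta_j)$, where the polynomials $p_j$ have degree at most $D+1$. A generic tuple $(p_j)$ has two properties.

First, each equation $y_j=y_{j'}$ has $D+2$ solutions, none of which is a $\beta$, and different pairs have disjoint solution sets. This holds because $p_j(x)(x-\beta_{j'})-p_{j'}(x)(x-\beta_j)$ ranges over all polynomials of degree at most $D+2$, and its value at any point other than $\beta_{j'}$ can be changed through $p_j$ alone. Let $A$ be the set of all $\binom N2(D+2)$ solutions, and let $y(\alpha)$ be the common value of the pair that meets at $\alpha$.

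Second, no polynomial $c$ of degree at most $D$ agrees with $y$ at $D+2$ points of $A$. Indeed, $c$ and the points have $2D+3$ parameters. Each point imposes an interpolation condition on two of the $p_j$, and these $2D+4$ conditions are independent. So the exceptional tuples lie in a proper subvariety.

Fix such a tuple, and let $\F_0$ contain the $\beta_j$, the coefficients of the $p_j$, and $A$. Put $h=\lceil2\eta n\rceil+N\le3\eta n$. Choose disjoint sets $Z,I_1,\dots,I_N\subset[n]$ with $|Z|=k-N-h$ and $|I_j|=h$. The subcode vanishing on $Z\cup I_j$ has dimension at least $N$, so we can pick a codeword $w_j$ from each so that $w_1,\dots,w_N$ are independent. With $\Pi_j=\prod_{j'\ne j}(x-\beta_{j'})$, define
\[f(\alpha)=y(\alpha)\sum_j\Pi_j(\alpha)w_j,\qquad u=\sum_{j'\ne j}y_j\Pi_{j'}w_{j'}\ \text{ on }I_j,\qquad u=0\ \text{ elsewhere}.\]
Then $u$ is a polynomial curve of degree at most $\ell$. If $y_j$ and $y_{j'}$ meet at $\alpha$, then $u(\alpha)$ and $f(\alpha)$ agree on $Z\cup I_j\cup I_{j'}$, which has size at least $(R+2\eta)n$.

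Suppose that a codeword curve matches $f$ at $\ell+2$ points. On those points, each $y\Pi_j$ agrees with a polynomial $c_j$ of degree at most $\ell$. The polynomials $(x-\beta_j)c_j$ agree with one another at $\ell+2$ points, so they are all equal. Hence they equal $c\prod_j(x-\beta_j)$ for some $c$ of degree at most $D$. Then $c$ agrees with $y$ at $\ell+2\ge D+2$ points, a contradiction.
\end{proof}

\subsection{The Optimal Error Needs a Field Hypothesis}

\begin{proposition}\label{prop:trace}
Let $Q\ge1/R$ be a prime power, and let $\eta=(1-R)/(4Q)$, so that $L=4Q$. Let $q=Q^m$ with $m$ large enough, and let $\ell=q/Q^3$. With probability $1-o(1)$ as $n\to\infty$, a random linear code admits a degree-$\ell$ curve $u$ with
\[\Delta(u(\alpha),C)\le\delta\ \text{ for all }\alpha\ne0,\qquad\Delta(u(0),C)>1-R-\eta .\]
\end{proposition}

Since $\delta/(1-1/L)\le1-R-\eta$, a proximity gap with slack $\gamma=1/L$ then needs $\eps q\ge q-1=\ell L^3/64-1$. For large $Q$ this exceeds the value $6\ell L^2$ in \eqref{eq:new}.

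\begin{proof}
Let $d=\lfloor\eta n/4\rfloor$, and let $Z$ be the first $k-2d$ coordinates. Condition on the functionals $\mathsf{Enc}_i$ for $i\in Z$. With high probability they are independent, and we identify their common kernel with $\F^d\oplus\F^d$. Pick a nonzero vector $z$ on each line through the origin in $\F^d$, and put $v=\mathsf{Enc}(z,0)$ and $w=\mathsf{Enc}(0,z)$. This gives at least $q^{d-1}$ pairs $(v,w)$. Outside $Z$ they are uniform and pairwise independent.

Call a pair \emph{good} if for all $i\notin Z$ we can write
\[(v_i,w_i)=\kappa_i\,(\beta_i^{q/Q},\beta_i^{q/Q^2}),\qquad\kappa_i,\beta_i\in\F^*,\]
in such a way that each $\beta\in\F^*$ occurs with frequency $(1\pm\frac14)/(q-1)$. Fix one such representation for each good pair. The map $(\kappa,\beta)\mapsto\kappa(\beta^{q/Q},\beta^{q/Q^2})$ is a homomorphism whose kernel has size $Q-1$, so its image has size at least $q^2/Q$. Hence a uniform pair is good with probability at least $Q^{-n}/2$ for large $n$. Take $m$ so large that $q^{\eta/4}>Q$. By Chebyshev's inequality, a good pair exists with high probability.

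For a good pair, let $u=0$ on $Z$, and define
\[u(x)_i=\kappa_i\Bigl(1-\sum_{j=0}^{m-3}(\beta_ix)^{Q^j}\Bigr)\quad(i\notin Z),\qquad f(\alpha)=\alpha^{q/Q}v+\alpha^{q/Q^2}w\in C .\]
Outside $Z$ we have $f(\alpha)_i-u(\alpha)_i=\kappa_i(\Tr(\beta_i\alpha)-1)$, where $\Tr$ is the trace to $\F_Q$. For $\alpha\ne0$, the fraction of agreements is therefore at least $R-\eta/2+\frac{3(1-R)}{4Q}>R+2\eta$.

It remains to show that $u(0)$ is far from $C$. A codeword $\lambda v+\mu w$ agrees with $u(0)$ at $i\notin Z$ only if $\theta=\beta_i^{q/Q^2}$ solves $\lambda\theta^Q+\mu\theta=1$. This allows at most $Q$ values of $\beta_i$, so the fraction of agreements is at most $R+2Q/(q-1)<R+\eta$.

Given $(v,w)$, the encoding of any message outside the span of $(z,0)$ and $(0,z)$ is uniform outside $Z$. For a fixed set $I$, the expected number of such messages whose encoding agrees with $u(0)$ on $I$ is at most $q^{k-|I\cap Z|}q^{-|I\setminus Z|}$. Summing over $z$ and over all $I$ with $|I|\ge(R+\eta)n$ gives at most $q^d2^nq^{-\eta n}=o(1)$.
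\end{proof}

\begin{thebibliography}{MRRSW20}\small
\bibitem[BCDZ25]{BCDZ25} J.~Brakensiek, Y.~Chen, M.~Dhar and Z.~Zhang. From random to explicit via subspace designs with applications to local properties and matroids. arXiv:2510.13777.
\bibitem[BCIKS23]{BCIKS} E.~Ben-Sasson, D.~Carmon, Y.~Ishai, S.~Kopparty and S.~Saraf. Proximity gaps for Reed--Solomon codes. \emph{J.~ACM}, 2023.
\bibitem[BGKS20]{BGKS20} E.~Ben-Sasson, L.~Goldberg, S.~Kopparty and S.~Saraf. DEEP-FRI: Sampling outside the box improves soundness. ITCS 2020.
\bibitem[CWYZ26]{CWYZ26} A.~Chiesa, G.~Weissenberg, E.~Yogev and K.~Z.~Zheng. Affine combiners for Reed--Solomon proximity gaps. arXiv:2611.15128.
\bibitem[CZ25]{CZ25} Y.~Chen and Z.~Zhang. Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. STOC 2025.
\bibitem[FW94]{FW94} G.~Faltings and G.~W\"ustholz. Diophantine approximations on projective spaces. \emph{Invent. Math.}, 1994.
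\bibitem[GG25]{GG25} R.~Goyal and V.~Guruswami. Optimal proximity gaps for subspace-design codes and (random) Reed--Solomon codes. ECCC TR25-166.
\bibitem[GGSW26a]{GGSWa} R.~Goyal, V.~Guruswami, Y.~Sun and M.~Wootters. Locality of curve-decoding and improved proximity gaps. arXiv:2607.08516.
\bibitem[GGSW26b]{GGSWb} R.~Goyal, V.~Guruswami, Y.~Sun and M.~Wootters. Improved LCL equivalences and curve decoding alphabet sizes. arXiv:2610.38862.
\bibitem[GK16]{GK16} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 2016.
\bibitem[GYXK26]{GYXK26} Y.~Gao, H.~Yang, Y.~Xu and H.~Kan. List-decoding counterexamples yield lower bounds on mutual correlated agreement error. arXiv:2607.10572.
\bibitem[HKS26]{HKS26} P.~Harsha, M.~Kumar and R.~Saptharishi. Reed--Solomon codes at capacity: Algorithmic list-decoding and proximity gaps. arXiv:2610.08610.
\bibitem[Jer26]{Jer26} F.~G.~Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes. arXiv:2609.05870.
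\bibitem[JLR26]{JLR26} F.~G.~Jeronimo, L.~Liu and P.~Rajpal. Optimal proximity gap for folded Reed--Solomon codes via subspace designs. arXiv:2601.10047.
\bibitem[LMS25]{LMS25} M.~Levi, J.~Mosheiff and N.~Shagrithaya. Random Reed--Solomon codes and random linear codes are locally equivalent. FOCS 2025.
\bibitem[MRRSW20]{MRRSW} J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas and M.~Wootters. LDPC codes achieve list decoding capacity. FOCS 2020.
\bibitem[Pel92]{Pel92} R.~Pellikaan. On decoding by error location and dependent sets of error positions. \emph{Discrete Math.}, 1992.
\bibitem[RBG01]{RBG01} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J.~Amer. Math. Soc.}, 2001.
\bibitem[Sud97]{Sud97} M.~Sudan. Decoding of Reed Solomon codes beyond the error-correction bound. \emph{J.~Complexity}, 1997.
\bibitem[YZ26]{YZ26} C.~Yuan and R.~Zhu. A syndrome-space approach to proximity gaps and correlated agreement for random linear codes and random Reed--Solomon codes. arXiv:2605.07595.
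\end{thebibliography}
\end{document}
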